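\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newcommand{\rem}{\medskip\noindent\textit{Remark:~}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\pD}{{}^p\!D}
\newcommand{\RG}{R\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
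\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Topology of the complement of the theta divisor of a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every genus and every degree, the integral homology of the
theta divisor $\Theta$ of a general complex curve and of its complement $U$
in the Jacobian. Both are torsion free. Below the genus, the higher homotopy
groups of $U$ are those of the infinite unitary group. The proof compares $U$
with the frame bundle of a Picard bundle, by means of a Lefschetz theorem for
perverse sheaves with coefficients in any field. We also show that the
resulting homology classes of $\Theta$ detect the gonality of a general
$k$-gonal curve.
\end{abstract}

\subjclass[2020]{14H40, 14H42, 14H51, 14F35, 32S60}
\keywords{Theta divisors, affine Jacobians, Picard bundles, perverse sheaves,
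Lefschetz theorems, gonality}

\maketitle

\section*{Introduction}

For a smooth projective complex curve $C$ of genus $g\geq 2$, the line bundles
of degree $g-1$ without cohomology form an affine open subset
$U=J\setminus\Theta$ of $J=\Pic^{g-1}(C)$, called the affine Jacobian. These
varieties are the level sets of the integrable systems of Mumford
\cite{mumford} and Beauville \cite{beauville}, and Nakayashiki and Smirnov
\cite{ns1,ns2} raised the problem of computing their cohomology. By duality,
this amounts essentially to computing the homology of $\Theta$ in the degrees
that the Lefschetz hyperplane theorem does not reach. There are two cases in
which the rational answer is known:
\begin{itemize}
\item when $\Theta$ is smooth it follows from the Lefschetz theorems,
cf.\ \cite{cho}; for Jacobians this forces $g\leq 3$;
\item when $C$ is hyperelliptic it was conjectured in \cite{ns1} and proved
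in \cite{nakayashiki}; here $\Theta$ is a rational homology manifold,
cf.\ \cite{bb}.
\end{itemize}
In both cases $H^i(U,\QQ)$ is, for $i<g$, the primitive cohomology of $J$.

For a general curve, $\Theta$ has the singularities of the generic determinant
of every size $r\leq\sqrt g$. Its intersection cohomology is the cohomology of
a symmetric power of $C$, cf.\ \cite{bb}, and its Euler characteristic is given
by the work of Parusi\'nski and Pragacz \cite{pp}. The Lefschetz theorems of
Fulton--Lazarsfeld \cite{fl} and Debarre \cite{debarre} describe the cohomology
of Brill--Noether loci in low degrees. To our knowledge, the individual Betti
numbers of $U$ and $\Theta$ had not been determined in general genus, and
neither had the torsion or the higher homotopy groups.

We compute the integral homology for every curve satisfying the Petri condition
in degree $g-1$, hence for a general curve. For such a curve,
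cf.\ Theorems \ref{theo-homotopy} and \ref{theo-homology}:
\begin{itemize}
\item for $2\leq i<g$, the group $\pi_i(U)$ is $\ZZ$ if $i$ is odd and zero
if $i$ is even;
\item the groups $H_i(U,\ZZ)$ and $H_i(\Theta,\ZZ)$ are all torsion free;
\item for $i<g$, the rank of $H_i(U,\ZZ)$ is the coefficient of $t^i$ in
$$(1+t)^{2g}(1-t^2)(1+t^3)(1+t^5)(1+t^7)\cdots,$$
and the remaining Betti numbers of $U$ and $\Theta$ are given by closed
formulas.
\end{itemize}
In particular, the description by primitive cohomology fails from degree $3$ on.

The idea is to write $\Theta$ as the locus where a map of vector bundles
$s:A\to B$ is not invertible, and to compare $U$ with the space $I$ of all
isomorphisms between the fibres of $A$ and $B$. The bundle $\Hom(A,B)$ is
ample. In \S\ref{sec-perverse} we bound the change in cohomology when a conic
complex on an ample bundle is restricted to a section. As in Sommese's theorem
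\cite{sommese} and in \cite{fl}, ampleness is used through an affine open
subset of a projective bundle. The rest of the argument is a geometric form
of the exactness of the Fourier transform, cf.\ \cite{brylinski}. Weights are
not used, so the coefficients may be any local system over any field.

In \S\ref{sec-det} we apply this to determinantal hypersurfaces, and in
\S\ref{sec-jac} to Jacobians. For a curve which does not satisfy the Petri
condition, the comparison holds in a smaller range, and we do not compute all
the Betti numbers. The appendix shows that this range is enough to recover the
gonality of a general $k$-gonal curve from natural homology classes of $\Theta$.

\tableofcontents

\section{Perverse sheaves on an ample vector bundle}
\label{sec-perverse}

All varieties are complex and carry the classical topology. The letter $\FF$
denotes a field, and complexes of sheaves of $\FF$-vector spaces are bounded
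and algebraically constructible. The \emph{fibre} of a morphism of complexes
is its cone shifted by $[-1]$.

\subsection{Reminders on the perverse $t$-structure}

We write $D^{\geq m}$ for the ordinary $t$-structure and $\pD^{\geq m}$ for the
middle perverse one. Thus a local system placed in degree $0$ on a smooth
variety of dimension $e$ lies in $\pD^{\geq e}$. We use the following facts
from \cite{bbd}, \S2 and \S4.
\begin{itemize}
\item[(P1)] Direct image $Rj_*$ by an open immersion preserves $\pD^{\geq m}$.
Inverse image by a smooth map of relative dimension $e$ sends $\pD^{\geq m}$
to $\pD^{\geq m+e}$.
\item[(P2)] (Artin) If $h$ is affine, $Rh_!$ preserves $\pD^{\geq m}$.
\item[(P3)] Restriction to a closed subvariety locally defined by $N$
equations sends $\pD^{\geq m}$ to $\pD^{\geq m-N}$.
\item[(P4)] An object of $\pD^{\geq m}$ whose support has dimension at most
$e$ lies in $D^{\geq m-e}$.
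\end{itemize}

\begin{nota}
For a complex $K$ on $\Af^1$, let $\Delta(K)$ be the fibre of the map
$\RG(\Af^1,K)\to K_1$ to the stalk at $1$.
\end{nota}

The functor $\Delta$ is triangulated. It vanishes on \emph{constant} complexes,
that is, on those pulled back from a point.

\begin{lemm}\label{lem-line}
If $K\in\pD^{\geq m}(\Af^1)$, then $\Delta(K)\in D^{\geq m}$.
\end{lemm}

\begin{proof}
Let $u$ be the inclusion of $\Af^1\setminus\{1\}$ and put $K'=u_!u^*K$. Then
$\Delta(K)=\RG(\Af^1,K')$, and $K'\in\pD^{\geq m}$ by (P2). Hence
$K'\in D^{\geq m-1}$, and the sheaf $\mathcal H=\mathcal H^{m-1}K'$ has no
nonzero section with finite support. It remains to show that
$H^0(\Af^1,\mathcal H)=0$. A global section vanishes near $1$, because
$\mathcal H_1=0$. It therefore vanishes on a connected Zariski open set on
which $\mathcal H$ is locally constant. So it has finite support, and is zero.
\end{proof}

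\subsection{Restriction to a section}

Let $X$ be a projective variety and $V\to X$ a vector bundle of rank $N\geq2$,
identified with its total space. Recall that $V$ is ample if $\OO(1)$ is ample
on the bundle $\PP(V^\vee)$ of lines in $V^\vee$.

A complex $P$ on $V$ is \emph{conic} if its cohomology sheaves are constant on
the orbits of $\mathbb R_{>0}$. For such a complex, restriction to the zero
section is an isomorphism $\RG(V,P)\simeq\RG(X,0^*P)$, cf.\ \cite{ks}, \S3.7.

\begin{theo}\label{theo-lef}
Suppose that $V$ is ample. Let $s$ be a section of $V$, and let
$P\in\pD^{\geq m}(V)$ be conic. Then the fibre of
$$\RG(V,P)\longrightarrow\RG(X,s^*P)$$
lies in $D^{\geq m-N+1}$.
\end{theo}

\begin{proof}
Define $\sigma:\Af^1\times X\to V$ by $\sigma(t,x)=t\,s(x)$, and let $G$ be the
direct image of $\sigma^*P$ on $\Af^1$. Both $P$ and $\sigma^*P$ are conic, so
$$\RG(V,P)\simeq\RG(\Af^1\times X,\sigma^*P)\simeq\RG(X,0^*P).$$
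By proper base change, the fibre in the statement is therefore $\Delta(G)$.

Let $X^\circ$ be the open set where $s\neq0$. Let $G^\circ$ be the direct image
with compact supports, on $\Af^1$, of the restriction of $\sigma^*P$ to
$\Af^1\times X^\circ$. Outside $X^\circ$ the map $\sigma$ does not depend on
$t$. Hence the cone of $G^\circ\to G$ is constant, and
$\Delta(G)\simeq\Delta(G^\circ)$.

Now consider
$$Y=\{(x,\xi):\ \xi\in V_x^\vee,\ \xi(s(x))=1\}.$$
This is the complement in $\PP(V^\vee)$ of the zero set of a section of
$\OO(1)$, so it is affine. It is also a bundle of affine spaces of dimension
$N-1$ over $X^\circ$. The variety $T=V\times_XY$ is a vector bundle over $Y$,
hence is affine too. It carries the maps
$$p:T\to V,\quad (v,\xi)\mapsto v,\qquad\qquad
h:T\to\Af^1,\quad (v,\xi)\mapsto\xi(v),$$
and $p$ is smooth of relative dimension $N-1$. By (P1) and (P2),
$$K:=Rh_!\,p^*P\in\pD^{\geq m+N-1}(\Af^1).$$

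We cut $T$ into two strata.
\begin{itemize}
\item Let $V^\circ\subset V$ be the open set of those $v\in V_x$ such that $v$
and $s(x)$ are linearly independent. The map
$(p,h):p^{-1}(V^\circ)\to V^\circ\times\Af^1$ is a bundle of affine spaces of
dimension $N-2$. This stratum contributes to $K$ the constant complex
$\RG_c(V^\circ,P)[-2(N-2)]$.
\item On the closed complement we have $v=t\,s(x)$ with $t=h(v,\xi)$. This
stratum is thus $\Af^1\times Y$, a bundle of affine spaces of dimension $N-1$
over $\Af^1\times X^\circ$. It contributes $G^\circ[-2(N-1)]$.
\end{itemize}
It follows that $\Delta(G^\circ)\simeq\Delta(K)[2(N-1)]$. By Lemma
\ref{lem-line}, this complex lies in $D^{\geq m-N+1}$.
\end{proof}

\rem for the constant sheaf on the zero section, with $X$ smooth, this is
Sommese's Lefschetz theorem for the zero locus of $s$.

\section{Complements of determinantal hypersurfaces}
\label{sec-det}

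In this section $X$ is a smooth connected projective variety of dimension $g$.
We are given vector bundles $A$ and $B$ of rank $n\geq2$ such that
$V=\Hom(A,B)$ is ample, and a generically invertible map $s:A\to B$. We write
$j:I\hookrightarrow V$ for the open set of isomorphisms, and
$j':U\hookrightarrow X$ for its inverse image by $s$. The groups of the pair
$(I,U)$ are those of the map $s:U\to I$.

\subsection{Comparison with the bundle of isomorphisms}

\begin{defi}\label{defi-c}
We say that $s$ is \emph{transverse} at $x$ if its derivative
$$T_xX\longrightarrow\Hom(\Ker s_x,\Coker s_x)$$
is surjective. Let $\Sigma$ be the closure of the set of points where $s$ is
not transverse. We write $c$ for the codimension of $\Sigma$ in $X$, and put
$c=g+1$ if $\Sigma$ is empty.
\end{defi}

\begin{prop}\label{prop-compare}
For every local system $M$ of finite-dimensional $\FF$-vector spaces on $I$,
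we have $H^i(I,U;M)=0$ for $i<c$.
\end{prop}

\begin{proof}
Put $N=n^2$ and $P=Rj_*M$. This complex is conic, and lies in $\pD^{\geq g+N}$
by (P1). The restriction map factors as
$$\RG(I,M)=\RG(V,P)\longrightarrow\RG(X,s^*P)\longrightarrow\RG(U,s^*M).$$
By Theorem \ref{theo-lef}, the fibre of the first arrow lies in
$D^{\geq g+1}$.

The second arrow is induced by the base change map $s^*P\to Rj'_*s^*M$. Both
terms lie in $\pD^{\geq g}$, by (P3) and (P1), and hence so does the fibre $Q$.
We claim that $Q$ is supported on $\Sigma$. By (P4), this gives
$Q\in D^{\geq c}$ and proves the proposition.

Let $x\notin\Sigma$, and let $r$ be the corank of $s_x$. Trivialize $A$ and $B$
near $x$ so that $s_x=\mathrm{diag}(0_r,1_{n-r})$. Near $s(x)$ consider the
Schur complement
$$q:\begin{pmatrix}v_{11}&v_{12}\\ v_{21}&v_{22}\end{pmatrix}\longmapsto
v_{11}-v_{12}v_{22}^{-1}v_{21}\in\Mat_r(\CC).$$
It is a submersion, and $I$ is the inverse image of $GL_r(\CC)$. On a product
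neighbourhood of $s(x)$, we therefore have $M=q^*M_0$, where $M_0$ is a local
system on the invertible matrices near $0$. Let $P_0$ be the direct image of
$M_0$ on a neighbourhood of $0$ in $\Mat_r(\CC)$. Smooth base change gives
$P=q^*P_0$. The derivative of $q\circ s$ at $x$ is the map of Definition
\ref{defi-c}, so $q\circ s$ is also a submersion. Thus
$s^*P=(q\circ s)^*P_0\to Rj'_*s^*M$ is an isomorphism near $x$.
\end{proof}

\subsection{Localized Chern characters}
\label{sec-ch}

The tautological map from $A$ to $B$ over $V$ is invertible on $I$. It defines
a class in the topological $K$-theory of the pair $(V,I)$.

\begin{nota}
Let $\tilde\tau_m\in H^{2m}(V,I;\QQ)$ be the components of the Chern character
of this class. Their inverse images by $s$ are written
$$\tau_m\in H^{2m}(X,U;\QQ)\simeq H_{2g-2m}(X\setminus U,\QQ).$$
\end{nota}

The image of $\tilde\tau_m$ in $H^{2m}(V,\QQ)=H^{2m}(X,\QQ)$ is $\ch_m(B-A)$.
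Its restriction to a fibre lies in
$H^{2m}(\Mat_n,GL_n;\QQ)\simeq H^{2m-1}(GL_n,\QQ)$, and is a component of the odd
Chern character of the standard representation. For $1\leq m\leq n$ these
components are generators of the exterior algebra $H^*(GL_n,\QQ)$.

\begin{coro}\label{coro-tau}
If $1\leq m\leq n$ and $2m\leq c$, then $\tau_m\neq0$.
\end{coro}

\begin{proof}
The class $\tilde\tau_m$ is nonzero. Since $s:X\to V$ is a homotopy
equivalence, we have an exact sequence
$$H^{2m-1}(I,U;\QQ)\longrightarrow H^{2m}(V,I;\QQ)\longrightarrow
H^{2m}(X,U;\QQ).$$
Its first term vanishes by Proposition \ref{prop-compare}.
\end{proof}

\section{Affine Jacobians}
\label{sec-jac}

From now on $C$ is a smooth connected projective curve of genus $g\geq2$. We
take $X=J=\Pic^{g-1}(C)$, and write $\theta\in H^2(J,\ZZ)$ for the class of
$\Theta$.

\subsection{Reminders on Picard bundles}

We refer to \cite{acgh}, chapters IV and VII. Let $\LL$ be a Poincar\'e bundle
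on $C\times J$, trivial over one point of $C$. Fix a reduced divisor $D$ on $C$
of degree $n\geq g$. Let $A$ and $B$ be the direct images on $J$ of $\LL(D)$
and of its restriction to $D\times J$. Both are vector bundles of rank $n$, and
the evaluation map $s:A\to B$ has the following properties.
\begin{itemize}
\item At $L\in J$, its kernel is $H^0(L)$ and its cokernel is $H^1(L)$. The
reduced irreducible divisor $\Theta$ is defined by $\det s$, and its singular
locus has dimension at most $g-3$.
\item The derivative in Definition \ref{defi-c} is dual to the Petri map
$$\mu_L:H^0(L)\otimes H^0(K_C\otimes L^{-1})\longrightarrow H^0(K_C).$$
\item The bundle $B$ is a sum of algebraically trivial line bundles, and
$A^\vee$ is ample, cf.\ \cite{fl}. Hence $\Hom(A,B)$ is ample.
\item We have $c_m(A^\vee)=\theta^m/m!$. Hence $\ch_m(A)=0$ for $m\geq2$.
\end{itemize}
We are therefore in the situation of \S\ref{sec-det}, with
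$U=J\setminus\Theta$. As $B$ is topologically trivial, $I$ is topologically
the principal $GL_n(\CC)$-bundle of $A^\vee$.

\begin{defi}
We say that $C$ is a \emph{Petri curve} if $\mu_L$ is injective for every $L$
of degree $g-1$, that is, if $c=g+1$.
\end{defi}

\rem by Gieseker's theorem \cite{gieseker}, a general curve of genus $g$ is a
Petri curve.

\subsection{Homotopy groups}

Since $J$ is aspherical, $\pi_i(I)=\pi_i(GL_n(\CC))$ for $i\geq2$. The group
$\pi_1(I)$ is the central extension of $\ZZ^{2g}$ by $\ZZ$ with class $\theta$,
that is, the integral Heisenberg group. The next lemma uses an argument of
Nori \cite{nori}.

\begin{lemm}\label{lem-pi1}
The map $\pi_1(U)\to\pi_1(I)$ is an isomorphism.
\end{lemm}

\begin{proof}
Let $S\subset J$ be a general complete intersection surface, with $S=J$ if
$g=2$. By the Lefschetz theorem for quasi-projective varieties \cite{gm}, we
have $\pi_1(S)=\pi_1(J)$ and $\pi_1(S\cap U)=\pi_1(U)$. The curve
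$Z=S\cap\Theta$ is smooth, connected and ample.

Let $T$ be a tubular neighbourhood of $Z$ in $S$. For large $a$, it contains
general members of the very ample system $|aZ|$. By the same theorem,
$\pi_1(T\setminus Z)\to\pi_1(U)$ is therefore surjective. A meridian of $Z$ is
central in $\pi_1(T\setminus Z)$, hence in $\pi_1(U)$. So it generates the
kernel of the surjection $\pi_1(U)\to\pi_1(J)$.

Since $\det s$ is a reduced equation of $\Theta$, this meridian maps to a
generator of $\pi_1(GL_n(\CC))=\ZZ$, which is the kernel of
$\pi_1(I)\to\pi_1(J)$. The result follows.
\end{proof}

\begin{theo}\label{theo-homotopy}
For every curve, the map $U\to I$ is $(c-1)$-connected. For a Petri curve it is
$g$-connected, and for $2\leq i<g$ we have
$$\pi_i(U)\simeq\begin{cases}\ZZ&\text{if $i$ is odd},\\
0&\text{if $i$ is even}.\end{cases}$$
\end{theo}

\begin{proof}
Let $\pi$ be the common fundamental group. Both spaces have the homotopy type
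of finite complexes. The homology of the pair of universal covers is thus
computed by a finite complex of finitely generated free $\ZZ[\pi]$-modules.

Suppose that its first nonzero homology module $H$ occurs in a degree $i<c$.
This module is finitely generated, so it has a simple quotient $M$. By a
theorem of Hall \cite{hall}, a simple module over the integral group ring of a
finitely generated nilpotent group is finite. Hence $M$ is a finite-dimensional
vector space over some $\FF_\ell$. But then
$$H^i(I,U;M)=\Hom_{\ZZ[\pi]}(H,M)\neq0,$$
contrary to Proposition \ref{prop-compare}.

The first assertion now follows from the relative Hurewicz theorem. The last
one follows from Bott periodicity, since $g<2n$.
\end{proof}

\subsection{Cohomology of the frame bundle}

\begin{nota}\label{nota-b}
Put $p_i=\binom{2g}{i}-\binom{2g}{i-2}$, and define integers $\beta_i$ by
$$\sum_{i\geq0}\beta_it^i=(1+t)^{2g}(1-t^2)\prod_{m\geq2}(1+t^{2m-1}).$$
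Let $\Gamma$ be the divided power algebra over $\ZZ$ on a generator of degree
$2$. It acts on $H^*(J,\ZZ)$ through the classes $\theta^m/m!$.
\end{nota}

\begin{lemm}\label{lem-rational}
There is a map of graded algebras
$$\bigl(H^*(J,\QQ)/(\theta)\bigr)\otimes
{\textstyle\bigwedge}(e_3,e_5,\dots,e_{2n-1})\longrightarrow H^*(I,\QQ),
\qquad \deg e_i=i,$$
which is bijective in degrees at most $g$. In particular
$\dim H^i(I,\QQ)=\beta_i$ for $i\leq g$.
\end{lemm}

\begin{proof}
For $m\geq2$ the class $\tilde\tau_m$ has zero image in $H^{2m}(V,\QQ)$. It is
therefore the coboundary of a class $e_{2m-1}$ on $I$. By \S\ref{sec-ch} and the
Leray--Hirsch theorem, $H^*(I,\QQ)$ is the tensor product of $H^*(I/SL_n,\QQ)$
with the exterior algebra on these classes.

Now $I/SL_n$ is the $\CC^*$-bundle over $J$ with Chern class $\theta$.
Multiplication by $\theta$ is injective on $H^i(J,\QQ)$ for $i<g$. The Gysin
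sequence thus identifies the cohomology of $I/SL_n$ with
$H^*(J,\QQ)/(\theta)$ in degrees at most $g$.
\end{proof}

The bases in the next proof are those used by Wilson \cite{wilson} and Bier
\cite{bier} to diagonalize inclusion matrices.

\begin{lemm}\label{lem-free}
In degrees at most $g$, the $\Gamma$-module $H^*(J,\ZZ)$ coincides with a free
graded $\Gamma$-module having $p_i$ generators in degree $i$.
\end{lemm}

\begin{proof}
Choose a symplectic basis $(a_i,b_i)$ of $H^1(J,\ZZ)$ and put $\eps_i=a_ib_i$.
Then $\theta^m/m!$ is the elementary symmetric function $\sigma_m$ of the
$\eps_i$. Each $\eps_i$ annihilates $a_i$ and $b_i$. So $H^*(J,\ZZ)$ is a direct
sum of copies of the modules
$$R_r=\ZZ[\eps_1,\dots,\eps_r]/(\eps_1^2,\dots,\eps_r^2),
\qquad 0\leq r\leq g,$$
where the degrees in $R_r$ are raised by $g-r$. A monomial with $k$ factors
then has degree at most $g$ exactly when $k\leq r/2$.

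Call a subset $S=\{s_1<\dots<s_k\}$ of $\{1,\dots,r\}$ \emph{standard} if
$s_i\geq2i$ for all $i$. We claim that the monomials
$\eps_S=\prod_{i\in S}\eps_i$, with $S$ standard, generate $R_r$ over $\Gamma$.
It is enough to show that they span the quotient by the $\sigma_m$, $m>0$.

In this quotient $\prod_i(1+\eps_it)=1$. For every subset $E$ we get
$$\prod_{i\in E}(1+\eps_it)=\prod_{i\notin E}(1-\eps_it),$$
so $\sigma_m(\eps_i:i\in E)=0$ as soon as $|E|>r-m$. Suppose that $S$ is not
standard, say $s_m\leq2m-1$, and take
$$E=\{s_1,\dots,s_m\}\cup\{s_m+1,\dots,r\}.$$
Then $|E|>r-m$. Multiply the relation for $E$ by
$\eps_{s_{m+1}}\cdots\eps_{s_k}$. This expresses $\eps_S$ in terms of monomials
of the same degree with a larger sum of indices, and the claim follows by
descending induction.

For $k\leq r/2$, the ballot theorem shows that there are
$\binom rk-\binom r{k-1}$ standard subsets of size $k$. The free
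$\Gamma$-module on the standard subsets therefore has rank $\binom rk$ in
degree $2k$, as does $R_r$. So the surjection onto $R_r$ is bijective in these
degrees. Finally, the number of generators for $H^*(J,\ZZ)$ is read off from
$(1+t)^{2g}(1-t^2)$.
\end{proof}

\begin{prop}\label{prop-frame}
For every field $\FF$:
\begin{itemize}
\item[(i)] $\dim H^i(I,\FF)=\beta_i$ for $i<g$;
\item[(ii)] the map $H^i(J,\FF)\to H^i(I,\FF)$ has rank $p_i$ for $i\leq g$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem-rational} we may assume that $\FF=\FF_\ell$. Since $BGL_n$ is
simply connected, we have the Eilenberg--Moore spectral sequence
$$E_2=\Tor^{\FF[c_1,\dots,c_n]}\bigl(H^*(J,\FF),\FF\bigr)
\Longrightarrow H^*(I,\FF),$$
where $c_m$ acts by $\theta^m/m!$. The term $E_2$ is the homology of a Koszul
complex with generators of total degree $2m-1$. In total degrees at most $g$,
this complex involves only $H^{\leq g}(J,\FF)$ and the $c_m$ with $2m-1\leq g$.
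By Lemma \ref{lem-free}, in total degrees less than $g$ the term $E_2$ is
therefore a sum of shifted copies of
$$\Tor^{\FF[c_1,c_2,\dots]}(\Gamma\otimes\FF,\FF),$$
with $p_i$ copies shifted by $i$.

The algebra $\Gamma\otimes\FF$ is the quotient of $\FF[c_1,c_2,\dots]$ by the
following elements $\rho_m$, one for each $m\geq2$:
\begin{itemize}
\item if $m$ is a power of $\ell$, then $\rho_m=c_{m/\ell}^{\,\ell}$;
\item otherwise write $m=\sum m_i\ell^i$ in base $\ell$, and put
$\rho_m=c_m-\prod_i c_{\ell^i}^{\,m_i}/m_i!$.
\end{itemize}
They form a regular sequence in the augmentation ideal, and $\rho_m$ has degree
$2m$. Their Koszul resolution shows that the $\Tor$ above has the Poincar\'e
series $\prod_{m\geq2}(1+t^{2m-1})$ for the total degree. Thus $E_2$ has
dimension $\beta_i$ in total degree $i<g$.

On the other hand $\dim H^i(I,\FF)\geq\dim H^i(I,\QQ)=\beta_i$. This proves (i).
It also shows that no differential leaves a total degree less than $g$. In
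degrees at most $g$, the term $\Tor_0$ is therefore not hit by any differential,
and is the image of $H^*(J,\FF)$. By Lemma \ref{lem-free} it has dimension $p_i$
in degree $i$, which proves (ii).
\end{proof}

\subsection{Homology of the theta divisor and of its complement}

\begin{nota}
Let $\nu$ be a partition whose diagram has $r$ boxes on the diagonal, and let
$\nu'$ be its conjugate. Put $u_i=\nu_i-i$ and $v_i=\nu'_i-i$ for
$1\leq i\leq r$, and
$$D_\nu=\det\left(\binom{u_i+v_j}{u_i}\right)_{1\leq i,j\leq r}.$$
Let $f^\nu$ be the number of standard tableaux of shape $\nu$, and put
$$N_g=\sum_{|\nu|=g}f^\nu D_\nu.$$
\end{nota}

The following value of the Euler characteristic is a special case of the
formulas of \cite{pp}.

\begin{lemm}\label{lem-euler}
For a Petri curve, $\chi(U)=(-1)^gN_g$.
\end{lemm}

\begin{proof}
Let $G_r$ be the variety of pairs $(L,W)$, where $L\in J$ and $W$ is a subspace
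of dimension $r$ of $\Ker s_L$. For an everywhere transverse map between
bundles of the same rank, \cite{pp}, \S2, gives
$$\chi(G_r)=\int_J c(TJ)\sum_\nu(-1)^{|\nu|-r^2}D_\nu\,s_\nu(B-A).$$
Here $s_\nu$ is the Schur class, and $\nu$ runs over the partitions with $r$
diagonal boxes.

In our case $c(TJ)=1$ and $c(B-A)=e^\theta$. For $|\nu|=g$ we get
$$\int_Js_\nu(B-A)=g!\,\det\bigl(1/(\nu_i-i+j)!\bigr)=f^\nu.$$
Finally, the fibre of $G_r$ over $L$ has Euler characteristic
$\binom{h^0(L)}{r}$. The alternating sum of these numbers is $1$ on $U$ and $0$
on $\Theta$. Hence $\chi(U)=\sum_{r\geq0}(-1)^r\chi(G_r)=(-1)^gN_g$.
\end{proof}

\begin{theo}\label{theo-homology}
Let $C$ be a Petri curve of genus $g\geq2$. The integral homology groups of $U$
and of $\Theta$ are torsion free. With Notation \ref{nota-b}, their ranks are
as follows.
\begin{itemize}
\item[(i)] We have $b_i(U)=\beta_i$ for $i<g$, $b_i(U)=0$ for $i>g$, and
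$$b_g(U)=N_g-\sum_{i<g}(-1)^{g-i}\beta_i.$$
\item[(ii)] We have $b_i(\Theta)=\binom{2g}{i}$ for $i\leq g-2$, and
$$b_{2g-2-i}(\Theta)=\binom{2g}{i}+b_{i+1}(U)-p_{i+1}
\qquad\text{for }0\leq i\leq g-1.$$
\end{itemize}
Moreover, the map of algebras
$$\bigl(H^*(J,\QQ)/(\theta)\bigr)\otimes{\textstyle\bigwedge}(e_3,e_5,\dots)
\longrightarrow H^*(U,\QQ)$$
is bijective in degrees less than $g$ and injective in degree $g$.
\end{theo}

\begin{proof}
By Proposition \ref{prop-compare}, for every field $\FF$ the map
$H^i(I,\FF)\to H^i(U,\FF)$ is bijective for $i<g$ and injective for $i=g$. With
Lemma \ref{lem-rational}, this gives the last assertion.

By Proposition \ref{prop-frame}(i), for $i<g$ the dimension of $H^i(U,\FF)$ is
$\beta_i$ whatever the field. Hence $H_i(U,\ZZ)$ is free of rank $\beta_i$.
As $U$ is smooth and affine, it has the homotopy type of a complex of dimension
$g$. So $H_g(U,\ZZ)$ is free and the higher groups vanish. The rank of
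$H_g(U,\ZZ)$ follows from Lemma \ref{lem-euler}.

We turn to $\Theta$. Let $r_i:H^i(J,\ZZ)\to H^i(U,\ZZ)$ be the restriction,
a map of free abelian groups. For $i>g$ its target is zero. For $i\leq g$ it
has rank $p_i$ over every field, by Proposition \ref{prop-frame}(ii). Its
cokernel is therefore always torsion free. The duality
$H_{2g-i}(\Theta,\ZZ)\simeq H^i(J,U;\ZZ)$ gives exact sequences
$$0\rightarrow\Coker r_{i-1}\longrightarrow H_{2g-i}(\Theta,\ZZ)
\longrightarrow\Ker r_i\rightarrow0,$$
so the homology of $\Theta$ is torsion free. For $i\leq g+1$ the rank of
$\Ker r_i$ is $\binom{2g}{i-2}$. For $i\geq g+2$ the middle term is
$H^i(J,\ZZ)$. This proves (ii).
\end{proof}

\rem in the first three genera for which $\Theta$ is singular, we obtain:
$$\begin{array}{c|c|l}
g&N_g&b_0(U),\dots,b_g(U)\\ \hline
4&22&1,\ 8,\ 27,\ 49,\ 51\\
5&90&1,\ 10,\ 44,\ 111,\ 175,\ 189\\
6&396&1,\ 12,\ 65,\ 209,\ 441,\ 638,\ 748
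\end{array}$$
For $g=4$ this gives $b_4(\Theta)=29$ and $b_3(\Theta)=65$. These two values
can be checked directly, since $\Theta$ is then obtained from the third
symmetric power of $C$ by contracting two homologous rational curves.

\rem the map $U\to I$ is algebraic. For $i<g$ it therefore identifies the mixed
Hodge structures on $H^i(I)$ and $H^i(U)$.

\appendix

\section{The classes \texorpdfstring{$\tau_m$}{tau} and the gonality}

For $m\geq2$, the class $\tau_m\in H_{2g-2m}(\Theta,\QQ)$ is the coboundary of
$e_{2m-1}$. It vanishes exactly when the restriction of $e_{2m-1}$ to $U$ comes
from $J$. We explain here why these classes are absent for hyperelliptic
curves, and what happens for intermediate gonality.

\subsection{Vanishing}

The next statement is an analogue, in the homology of $\Theta$, of the theorem
of Colombo and van Geemen \cite{cvg} on the class of a $k$-gonal curve in its
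Jacobian modulo algebraic equivalence.

\begin{prop}\label{prop-vanish}
If there is a map $f:C\to\PP^1$ of degree $k$, then $\tau_m=0$ for all
$m\geq k$.
\end{prop}

\begin{proof}
Let $E=(f\times1)_*\LL$, a vector bundle of rank $k$ on $\PP^1\times J$. Let
$R_0$ and $R_1$ be the derived direct images on $J$ of $E$ and $E(1)$. The
complex $R_0$ is represented by $s:A\to B$. It defines a class
$\kappa\in K^0(J,U)$ with $\ch_m(\kappa)=\pm\tau_m$.

The resolution of the diagonal of $\PP^1$ gives a distinguished triangle
$$\OO(-1)\boxtimes R_0\longrightarrow\OO\boxtimes R_1\longrightarrow E(1)
\xrightarrow{\ +1\ }.$$
Choose a point $t\in\PP^1$ over which $f$ is unramified. Restricting the
triangle to $\{t\}\times J$ and pulling back to $\PP^1\times J$, we obtain
$$\OO\boxtimes R_0\longrightarrow\OO\boxtimes R_1\longrightarrow
\OO\boxtimes E_t\xrightarrow{\ +1\ }.$$
Over $\PP^1\times U$, these two triangles identify $E(1)$ with
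$\OO\boxtimes E_t$. They also show that the resulting difference class in
$K^0(\PP^1\times J,\PP^1\times U)$ is
$$\delta=\bigl([\OO]-[\OO(-1)]\bigr)\boxtimes\kappa.$$
Hence $\ch_1(\delta)=0$ and $\ch_{m+1}(\delta)=\pm h\times\tau_m$, where $h$ is
the class of a point of $\PP^1$.

The bundle $E_t$ is a sum of algebraically trivial line bundles, so it is
topologically trivial. Thus $\delta$ is the reduced class of a bundle of rank
$k$ trivialized over $\PP^1\times U$, and its Chern classes vanish in degrees
greater than $2k$. Since $h^2=0$, all products of components of $\ch(\delta)$
vanish. Newton's formulas then give
$$\ch_{m+1}(\delta)=(-1)^m c_{m+1}(\delta)/m!,$$
which is zero for $m\geq k$.
\end{proof}

\subsection{Non-vanishing}

We use the following theorem of H.~Larson \cite{larson}. Let $f:C\to\PP^1$ be a
general cover of degree $k$ and genus $g$. Then, for every line bundle $L$, the
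natural map
$$H^1(C,\OO_C)\longrightarrow H^1(\PP^1,\End f_*L)$$
is surjective. In particular, the locus of those $L$ for which $f_*L$ is
isomorphic to a given bundle $E$ is empty or smooth of codimension
$h^1(\End E)$.

\begin{lemm}\label{lem-gonal}
For such a cover with $k\geq2$, we have $c\geq\min(2k-1,g+1)$.
\end{lemm}

\begin{proof}
Let $L\in J$ and $E=f_*L=\bigoplus_{i=1}^k\OO(d_i)$. The dual of $\mu_L$ is the
composite
$$H^1(C,\OO_C)\twoheadrightarrow H^1(\End E)\longrightarrow
\Hom\bigl(H^0(E),H^1(E)\bigr).$$
The second map is a direct sum over pairs of summands $\OO(a)$, $\OO(b)$ of
$E$. Its target is nonzero only for $a\geq0$ and $b\leq-2$, and it is then dual
to the multiplication
$$H^0(\OO(a))\otimes H^0(\OO(-b-2))\longrightarrow H^0(\OO(a-b-2)).$$
This multiplication is injective unless $a\geq1$ and $b\leq-3$.

So if $\mu_L$ is not injective, $E$ has two summands with $a-b\geq4$. We have
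$$h^1(\End E)=\sum_{i,j}\max(0,d_i-d_j-1).$$
These two summands contribute at least $3$. Each other summand $\OO(d)$
contributes at least $(a-d-1)+(d-b-1)\geq2$. Hence $h^1(\End E)\geq2k-1$, and
$\Sigma$ is empty or of codimension at least $2k-1$.
\end{proof}

\begin{theo}
Let $C$ be a Petri curve, or the source of a general cover of $\PP^1$ of degree
$k$, with $2\leq k\leq(g+3)/2$. For $m\geq1$, the class
$\tau_m\in H_{2g-2m}(\Theta,\QQ)$ is nonzero if and only if $m$ is less than the
gonality of $C$.
\end{theo}

\begin{proof}
For a Petri curve, put $k=\lfloor(g+3)/2\rfloor$. In both cases the gonality is
at most $k$. In both cases $c\geq2k-2$, by definition for a Petri curve and by
Lemma \ref{lem-gonal} for a general cover. Corollary \ref{coro-tau} shows that
$\tau_m\neq0$ for $m<k$. By Proposition \ref{prop-vanish}, $\tau_m=0$ whenever
$m$ is at least the gonality. So the gonality is $k$, and the result follows.
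\end{proof}

\rem we do not know whether this characterization of the gonality holds for
every curve.

\end{document}
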